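\documentclass[prd,aps,onecolumn]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{\bf Quasilocal Smarr relations without symmetry and the lowest temperature of a black hole in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasilocal Smarr relation of vacuum gravity is extended to all smooth Euclidean saddles of the canonical ensemble in dimension $D\geq4$. Nothing is assumed about the symmetry or the topology of the region inside the wall. The entropy that enters the relation is at most one quarter of a least area and, for a round wall, it is positive unless the saddle is hot flat space. The main result is that this entropy vanishes below an explicit temperature, so that the thermodynamical data on the wall determine the metric. For a round wall of radius $R$, hot flat space is the only saddle if $T<T_Y/\sqrt2$, where $T_Y$ is York's minimum temperature, and in four dimensions already if $T<1/(2\pi R)$. The same thresholds exclude black holes inside any wall whose scalar curvature is at least that of the sphere of radius $R$. For static black holes the threshold is improved to the sharp value $T_Y$.
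\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Black holes have a temperature and an entropy \cite{bekenstein,hawking}, and both can be read from the Euclidean action \cite{gibbonshawking}. In units $G=c=\hbar=k_B=1$, a horizon of area $A_H$ carries the entropy
\begin{equation}
S=\frac{A_H}{4}.
\end{equation}
A canonical ensemble for such a system is obtained by enclosing it in a wall of fixed geometry and fixed temperature $T=1/\beta$ \cite{york}. The thermodynamical variables are then the quasilocal ones of Brown and York \cite{brownyork}, and the classical equilibrium states are the Ricci-flat Riemannian manifolds whose boundary is the product of the wall with a circle of length $\beta$.

For a round wall of radius $R$, York found the spherically symmetric states. One of them is hot flat space. There are also two Schwarzschild black holes, which merge and cease to exist at a minimum temperature. In dimension $D=m+2$ this temperature is \cite{york,andrelemos}
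\begin{equation}\label{TY}
T_Y=\frac{\sqrt{m^2-1}}{4\pi R}\left(\frac{m+1}{2}\right)^{\frac1{m-1}},
\end{equation}
which equals $3\sqrt3/(8\pi R)$ in four dimensions.

The variables of these states are tied by a quasilocal version of the Smarr relation \cite{smarr}. Villalba and Bargue\~no \cite{villalba} obtained it for the Schwarzschild black hole in the form
\begin{equation}\label{VB}
2TS=E+2pA,
\end{equation}
where $E$ is the quasilocal energy, $p$ the surface pressure and $A$ the area of the wall. Related formulas were given in \cite{lee}, and a version with a cosmological constant in \cite{borsboom}. In \cite{villalba} it is also asked how much of the metric is fixed by thermodynamics. The Schwarzschild metric is recovered there from (\ref{VB}), provided that spherical symmetry, the horizon radius and the condition $g_{tt}g_{rr}=-1$ are supplied separately.

All these derivations use a Killing field in the interior. The ensemble, however, fixes only the boundary metric, and a saddle is not known to inherit its symmetries. The Dirichlet problem for the Einstein equations is not elliptic \cite{anderson}, and at infinite radius the Euclidean no-hair conjecture is false \cite{chenteo}. Fillings of a finite boundary have been counted within symmetric families \cite{akbar}. Without symmetry, the closest result that we know concerns a negative cosmological constant: Chang, Yang and Zhang \cite{cyz} proved that the conformal infinity $S^1\times S^{m}$ has a unique Einstein filling when the circle is sufficiently long. We know of no such theorem for a cavity.

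In this work we drop every assumption on the symmetry and the topology of the interior. The Smarr relation then holds with the thermodynamical entropy $S=\beta E-I$, where $I$ is the action, and the problem is to control $S$. We prove three statements, whose precise hypotheses are given in section \ref{sec:by}.
\begin{itemize}
\item[(i)] For a round wall $S\geq0$, and for a convex wall $p\geq0$. In each case equality holds only for hot flat space.
\item[(ii)] For any wall $S\leq A_{\min}/4$, where $A_{\min}$ is the least area of a codimension two submanifold outside of which Euclidean time can be defined.
\item[(iii)] For any wall, Euclidean time extends to the whole interior if $T<T_*$, where
\begin{equation}\label{Tstar}
T_*=\frac{1}{2\pi R}\approx0.77\,T_Y\quad(D=4),\qquad T_*=\frac{T_Y}{\sqrt2}\quad(D\geq5).
\end{equation}
For static saddles $T_*$ can be replaced by $T_Y$.
\end{itemize}
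Together they show that below $T_*$ hot flat space is the only saddle of a round cavity. Statement (iii) is the main step.

Section \ref{sec:by} introduces the quasilocal variables and the Smarr relation. Statements (i), (ii) and (iii) are proved in sections \ref{sec:convex}, \ref{sec:area} and \ref{sec:low}, respectively. The results and their limits are discussed in sections \ref{sec:discussion} and \ref{sec:final}, and two analytical points are treated in the appendices.

\section{Brown-York quasilocal quantities for a general saddle}\label{sec:by}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $D=m+2\geq4$, smooth up to the boundary, with $\Ric=0$ and
\begin{equation}
\partial M=S^1_\beta\times B,\qquad \gamma=d\tau^2+\sigma,\qquad \tau\sim\tau+\beta.
\end{equation}
The wall $(B,\sigma)$ is a closed connected $m$-manifold of area $A$ whose scalar curvature satisfies
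\begin{equation}\label{wall}
\mathcal R\geq\frac{m(m-1)}{R^2}
\end{equation}
for some $R>0$. We call the wall \emph{convex} if it is isometric to the boundary of a smooth convex body $\Omega\subset\mathbb R^{m+1}$, and \emph{round} if $\Omega$ is the ball of radius $R$. Hot flat space is $S^1_\beta\times\Omega$.

Let $n$ be the outward unit normal and $K_{ij}=\nabla_in_j$ the extrinsic curvature of $\partial M$. We split its trace as
\begin{equation}
K=x+k,\qquad x=K_{\tau\tau},\qquad k=\sigma^{ab}K_{ab}.
\end{equation}
All three functions may depend on $\tau$ and on the point of $B$. The Gauss and Codazzi equations are
\begin{equation}\label{constraints}
K^2-K_{ij}K^{ij}=\mathcal R,\qquad D_i(K\gamma^{ij}-K^{ij})=0.
\end{equation}
By the first one $K$ never vanishes. We assume that $K>0$, which says that the system lies on the inner side of the wall, and we call such an $(M,g)$ a \emph{saddle}. The sign is needed for uniqueness: a flat torus with a ball removed, times a circle, has a round wall and $K<0$.

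For a saddle, (\ref{constraints}) gives $K>|x|$ and hence $k>0$. Inserting $K_{ij}K^{ij}\geq x^2+k^2/m$ and (\ref{wall}), we obtain an inequality that will be used in two equivalent forms:
\begin{equation}\label{G1}
k^2+\frac{2m}{m-1}\,kx\geq\frac{m^2}{R^2},
\end{equation}
\begin{equation}\label{G2}
K^2-\Big(x-\frac km\Big)^2\geq K_*^2,\qquad K_*\equiv\frac{\sqrt{m^2-1}}{R}.
\end{equation}

We write $\oint$ for the integral over $\partial M$ and $\langle\cdot\rangle$ for the corresponding average. Let $k_0$ be the mean curvature of $\partial\Omega$ if the wall is convex, and $k_0=0$ otherwise. The action, the energy and the mean pressure are \cite{brownyork}
\begin{equation}
I=-\frac1{8\pi}\oint(K-k_0),\qquad E=\frac{A}{8\pi}\langle k_0-k\rangle,\qquad p=\frac1{8\pi}\Big\langle x-\frac{m-1}{m}(k_0-k)\Big\rangle.
\end{equation}
Along a family of saddles in which $\beta$ varies and $\sigma$ is rescaled, the Hamilton-Jacobi variation of the action is $dI=E\,d\beta-\beta p\,dA$. The first law $T\,dS=dE+p\,dA$ therefore holds with
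\begin{equation}\label{S}
S\equiv\beta E-I=\frac1{8\pi}\oint x.
\end{equation}
We take (\ref{S}) as the definition of the entropy of any saddle. Comparing it with the expressions for $E$ and $p$ we find the quasilocal Smarr relation
\begin{equation}\label{smarr}
(D-2)\,TS=(D-3)\,E+(D-2)\,pA,
\end{equation}
which reduces to (\ref{VB}) for $D=4$.

Up to this point (\ref{smarr}) is an algebraic identity. For a static black hole, the Komar integral identifies (\ref{S}) with $A_H/4$. Without a Killing field there is no horizon, and not even the sign of (\ref{S}) is evident.

Our tool for the next two sections is the Bochner identity for a vector field $Z$ with $\nabla_aZ^a=0$. On a compact Ricci-flat region, integrating $\nabla_a(Z^b\nabla_bZ^a)$ gives
\begin{equation}\label{bochner}
\int\nabla_aZ^b\,\nabla_bZ^a=\int_{\rm bdry}\Big(Z^iD_iZ_n-Z_nD_iZ^i-K_{ij}Z^iZ^j-KZ_n^2\Big),
\end{equation}
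where $Z^i$ and $Z_n$ are the tangential and normal parts of $Z$.

\section{Quasilocal analysis of convex and round walls}\label{sec:convex}

Let the wall be convex. Denote by $X:B\to\mathbb R^{m+1}$ its embedding and by $n_0$ its outward normal, so that $\Delta_BX=-k_0n_0$. We regard $X$ as a function on $\partial M$ and extend its components harmonically to $M$. For a gradient, (\ref{bochner}) is Reilly's formula \cite{reilly}. Summing it over the components of $X$, as done by Miao and Wang \cite{miaowang}, we get
\begin{equation}\label{reilly}
\int_M|\nabla^2X|^2+\oint K\Big|\partial_nX-\frac{k_0}{K}\,n_0\Big|^2=\oint\Big(\frac{k_0^2}{K}-k\Big).
\end{equation}

This identity characterizes hot flat space. Suppose that $K=k=k_0$ on $\partial M$. Then $\nabla^2X=0$ and $\partial_nX=n_0$. The $m+1$ gradients of $X$ are therefore parallel, and they are orthonormal because they are so on the boundary. By the strong maximum principle, applied to linear functions of $X$, the interior of $M$ is mapped into the interior of $\Omega$. Thus $X$ is a Riemannian submersion onto $\Omega$ with parallel horizontal distribution. Since $\Omega$ is simply connected, $M$ is the metric product of $\Omega$ and the fibre. The fibre over a point of $\partial\Omega$ is the thermal circle, so
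\begin{equation}\label{rigid}
K=k=k_0\ \mbox{ on }\partial M\quad\Longrightarrow\quad M=S^1_\beta\times\Omega.
\end{equation}

We consider first the pressure, adapting the integral formula of Herglotz \cite{herglotz}. Place the origin inside $\Omega$, so that $u=X\cdot n_0>0$. Let $K^0_{ij}$ be the extrinsic curvature of the boundary of hot flat space. The function $|X|^2/2$ on $\partial M$ has Hessian $\sigma_{ij}-uK^0_{ij}$. We contract it with the divergence-free tensor in (\ref{constraints}) and integrate, which gives
\begin{equation}
\oint(mK-k)=\oint u\,Q(K,K^0),\qquad Q(U,V)\equiv\tr\,U\,\tr\,V-U_{ij}V^{ij}.
\end{equation}
Subtracting the same formula for hot flat space,
\begin{equation}
8\pi m\beta\,pA=\oint u\,\big[Q(K,K^0)-\mathcal R\big].
\end{equation}
The form $Q$ is positive on multiples of $\gamma_{ij}$ and negative on traceless tensors, so it has Lorentzian signature. The tensors $K_{ij}$ and $K^0_{ij}$ have positive trace and $Q(K,K)=Q(K^0,K^0)=\mathcal R>0$. The reversed Cauchy-Schwarz inequality then gives $Q(K,K^0)\geq\mathcal R$, with equality only if $K_{ij}=K^0_{ij}$. In view of (\ref{rigid}) and (\ref{smarr}), \emph{every saddle with a convex wall satisfies}
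\begin{equation}\label{ppos}
p\geq0,\qquad\mbox{that is,}\qquad (D-3)E\leq(D-2)TS,
\end{equation}
\emph{with equality only for hot flat space.}

Now let the wall be round, so that $k_0=m/R$. Inequality (\ref{G1}) can be written as $k_0^2-kK\leq\frac{m+1}{m-1}\,x(K-x)$. Dividing by $K$ and using (\ref{reilly}) and (\ref{S}),
\begin{equation}\label{Slower}
8\pi S\geq\oint\frac{x^2}{K}+\frac{m-1}{m+1}\int_M|\nabla^2X|^2.
\end{equation}
If $S=0$, then $x$ vanishes identically and $K=k$. In that case (\ref{G1}) gives $k\geq k_0$, while the right hand side of (\ref{reilly}) is nonnegative. Hence $k=k_0$, and (\ref{rigid}) applies. We conclude that \emph{every saddle with a round wall satisfies}
\begin{equation}\label{Spos}
S\geq0,
\end{equation}
\emph{with equality only for hot flat space.} This can be regarded as a counterpart at finite radius of Minerbe's positive mass theorem for nonnegative Ricci curvature \cite{minerbe}.

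\section{Quasilocal Smarr relation and the area law}\label{sec:area}

We need a substitute for the horizon. Call a closed embedded submanifold $\Gamma$ of codimension two in the interior of $M$ \emph{admissible} if $\tau$ extends to a smooth map $\theta_0:M\setminus\Gamma\to\mathbb R/\beta\mathbb Z$. The empty set is allowed. Let $A_{\min}$ be the infimum of the areas $|\Gamma|$ of the admissible submanifolds. The horizon of a static black hole is admissible, and so is a copy of the wall pushed slightly inside. Therefore $A_{\min}\leq A$.

Fix an admissible $\Gamma$, and let $M_d$ be $M$ without the tube of small radius $d$ around $\Gamma$. We look for an extension of $\tau$ whose level sets are nearly minimal. For $0<\varepsilon\leq1$ we minimize
\begin{equation}\label{L}
\int_{M_d}L,\qquad L=W+\frac\varepsilon2|\nabla\theta|^2,\qquad W=\sqrt{\varepsilon^2+|\nabla\theta|^2},
\end{equation}
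among the maps $\theta=\theta_0+f$, where $f$ is a real function that vanishes on $\partial M$ and is free on the tube. The Hessian $L^{ab}$ of $L$ with respect to $\nabla\theta$ is bounded above and below by positive constants. The minimizer therefore exists, and it is smooth up to the boundary by the regularity theory for uniformly elliptic equations with Dirichlet and conormal conditions \cite{lu,lieberman}. The vector field
\begin{equation}
Z=\Big(\frac1W+\varepsilon\Big)\nabla\theta
\end{equation}
is divergence free, and $Z_n=0$ on the tube.

We apply (\ref{bochner}) to $Z$. Since $\nabla_aZ^b=L^{bc}\nabla_a\nabla_c\theta$ is the product of a positive matrix and a symmetric one, the trace of its square is nonnegative. On $\partial M$ the only components of $Z$ are $Z_\tau$ and $Z_n$, and both are functions of $\partial_n\theta$ alone. The terms $Z_\tau\partial_\tau Z_n-Z_n\partial_\tau Z_\tau$ thus form a total $\tau$-derivative and drop out. On the tube, the principal curvatures are at least $-1/d-C$, with $C$ independent of $d$. Using also $K>x$, we arrive at
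\begin{equation}\label{tube}
\oint x\,|Z|^2\leq\oint\big(xZ_\tau^2+KZ_n^2\big)\leq\Big(\frac1d+C\Big)\int_{\rm tube}|Z|^2.
\end{equation}

It is shown in Appendix \ref{app:reg} that, as $\varepsilon\to0$, the left hand side tends to $\oint x$, and the last integral has upper limit at most the area of the tube. This area is $2\pi d\,|\Gamma|+O(d^2)$. Letting $d\to0$ we obtain $8\pi S\leq2\pi|\Gamma|$. Consequently, \emph{every saddle satisfies}
\begin{equation}\label{area}
S\leq\frac{A_{\min}}4,\qquad\mbox{that is,}\qquad (D-3)E+(D-2)pA\leq(D-2)\,T\,\frac{A_{\min}}4.
\end{equation}
Equality holds for static black holes, for which (\ref{area}) is the usual Smarr relation.

For a round wall the pressure can be eliminated. Solving (\ref{G1}) for $k>0$ bounds $k$ from below by a convex function of $x$, and Jensen's inequality gives
\begin{equation}\label{closed}
E\leq\frac{mA}{8\pi R}\Big(1+q-\sqrt{1+q^2}\Big),\qquad q=\frac{8\pi R\,TS}{(m-1)A}.
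\end{equation}
The right hand side increases with $q$, so $S$ may be replaced by $A_{\min}/4$. Both Schwarzschild branches saturate the resulting bound.

\section{Quasilocal Smarr relation at low temperature}\label{sec:low}

We now prove that the empty set is admissible at low temperature. The idea is to map $M$ to the radius-time plane of a Euclidean Schwarzschild black hole without increasing distances, sending the thermal circle to a circle around the horizon. If this can be done while the horizon recedes to infinite distance, the image eventually misses the horizon. The polar angle of the map then extends $\tau$.

The estimate is a Schwarz lemma in the spirit of Yau \cite{yau}, based on the Bochner formula of Eells and Sampson \cite{eells}. The use of a model solution as a barrier for the gradient goes back, for scalar functions, to Kr\"oger \cite{kroger}.

\subsection{The comparison map}

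Let $r(\rho)$ be the even function defined by $r''=\frac{m-1}2r^{-m}$, $r(0)=1$, $r'(0)=0$. It satisfies $r'^2=1-r^{1-m}$. For $s\geq0$ we consider on $\mathbb R^2$ the metric
\begin{equation}
h=d\rho^2+N(\rho)^2d\varphi^2,\qquad N(\rho)=\frac{2\,r'(s\rho)}{(m-1)s},
\end{equation}
with $N=\rho$ for $s=0$. It is complete, and smooth jointly in $s$ and the Cartesian coordinates $(\rho\cos\varphi,\rho\sin\varphi)$. For $s>0$ it is the radius-time plane of the Schwarzschild metric with horizon radius $1/s$. We introduce the vector fields
\begin{equation}
v=\nabla\ln r(s\rho)=y\,\partial_\rho,\qquad w=N\partial_\rho,
\end{equation}
where $y\geq0$. Differentiating, we find
\begin{equation}\label{model}
\nabla v=\frac{\mathcal K}{m}\,h-v\otimes v,\qquad \nabla w=N'h,\qquad N'=r^{-m}>0,
\end{equation}
where $r$ is evaluated at $s\rho$ and $\mathcal K=\frac12m(m-1)s^2r^{-m-1}\geq0$ is the Gauss curvature of $h$.

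Put $\kappa=2\pi T$, and let $0<\nu<1$ and $\eta>0$. We study maps $\psi:M\to(\mathbb R^2,h)$ that solve
\begin{equation}\label{pde}
\tr\,\nabla d\psi=F\equiv\big(m+2-|d\psi|^2\big)\,v+\eta\,w
\end{equation}
with the boundary values
\begin{equation}\label{bc}
\rho=\rho_s,\qquad\varphi=\kappa\tau,\qquad\mbox{where}\quad N(\rho_s)=\nu/\kappa.
\end{equation}
For $\eta=0$, the projection of the Schwarzschild metric onto its own radius-time plane solves (\ref{pde}). The term $\eta w$ only serves to make an inequality strict.

Under (\ref{bc}) the thermal circle is traversed with speed $\nu$. The radius $\rho_s$ exists for $0\leq s<s_*\equiv2\kappa/[(m-1)\nu]$, and $\rho_s\to\infty$ as $s\to s_*$. In terms of $\zeta=1/r(s\rho_s)\in(0,1]$, the values of $N'/N$ and $y$ at $\rho_s$ are
\begin{equation}\label{xy}
x_s=\frac\kappa\nu\,\zeta^m,\qquad y_s=\frac\kappa\nu\,\frac{2\zeta(1-\zeta^{m-1})}{m-1}.
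\end{equation}
The sum $x_s+my_s$ is largest at $\zeta^{m-1}=2/(m+1)$, where it equals $2\zeta\kappa/\nu$. With (\ref{TY}) and (\ref{G2}) this reads
\begin{equation}\label{Hmax}
x_s+my_s\leq\frac{T}{\nu\,T_Y}\,K_*.
\end{equation}

Let $\|d\psi\|$ be the largest singular value of $d\psi$. We want to show that its maximum over $M$ cannot be equal to $1$. Suppose that it is, and that it is attained at a point $o$. There are then orthonormal bases $e_1,\dots,e_D$ at $o$ and $\xi,\xi^\perp$ at $\psi(o)$ such that
\begin{equation}
d\psi(e_1)=\xi,\qquad d\psi(e_2)=\lambda\,\xi^\perp,\qquad d\psi(e_j)=0\quad(j\geq3),
\end{equation}
with $0\leq\lambda\leq1$. We set $\delta=1-\lambda^2$ and
\begin{equation}
a_{jl}=\xi\cdot\nabla d\psi(e_j,e_l),\qquad b_{jl}=\xi^\perp\cdot\nabla d\psi(e_j,e_l).
\end{equation}
We also write $v_1$, $w_1$, $F_1$ for the components along $\xi$, so that $F_1=(m+\delta)v_1+\eta w_1$.

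Extend $\xi,\xi^\perp$ to an orthonormal frame along $\psi$ near $o$. Then $\nabla_l\xi=\omega_l\xi^\perp$, and the value of the one-form $\omega$ at $o$ can be chosen freely. The smooth function $P=|\xi\cdot d\psi|^2$ satisfies $P\leq1$ and $P(o)=1$. At $o$,
\begin{equation}\label{gradP}
\tfrac12\nabla_lP=a_{1l}.
\end{equation}

\subsection{Estimate in the interior}

Let $o$ be an interior point, so that $a_{1l}=0$ and $\Delta P\leq0$. Differentiating $P$ twice, and commuting derivatives with $\Ric=0$, we have at $o$
\begin{equation}\label{lapP}
\tfrac12\Delta P=\xi\cdot\nabla_1F-\mathcal K\lambda^2+\sum_{j,l}a_{jl}^2+2\sum_l\omega_l\,(b_{1l}+\lambda a_{2l})-\delta|\omega|^2.
\end{equation}
The derivative of $|d\psi|^2$ along $e_1$ is $2a_{11}+2\lambda b_{12}=2\lambda b_{12}$. Hence (\ref{model}) gives
\begin{equation}
\xi\cdot\nabla_1F=-2\lambda v_1b_{12}+(m+\delta)\Big(\frac{\mathcal K}{m}-v_1^2\Big)+\eta N'.
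\end{equation}
By (\ref{pde}), the $m$ entries $a_{jj}$ with $j\geq3$ add up to $F_1-a_{22}$. Therefore
\begin{equation}
\sum_{j,l}a_{jl}^2\geq a_{22}^2+\frac{(F_1-a_{22})^2}{m}\geq a_{22}^2+2v_1(F_1-a_{22})-mv_1^2.
\end{equation}
We choose $\omega_2=\lambda v_1$ and set the other components of $\omega$ to zero. The terms with $b_{12}$ in (\ref{lapP}) cancel. The terms linear in $a_{22}$ add up to $-2\delta v_1a_{22}$, and the coefficient of $v_1^2$ is $-(m+\delta)+2(m+\delta)-m-\delta\lambda^2=\delta^2$. The result is
\begin{equation}\label{interior}
\tfrac12\Delta P\geq(a_{22}-\delta v_1)^2+\frac{m+1}{m}\,\mathcal K\delta+\eta\,(N'+2v_1w_1).
\end{equation}
Both $v$ and $w$ are nonnegative multiples of $\partial_\rho$, so $v_1w_1\geq0$. The right hand side is then positive, which is a contradiction.

\subsection{Estimate on the wall}

Let now $o\in\partial M$, so that $\partial_\tau P=0$ and $\partial_nP\geq0$. Write $\xi=\cos\chi\,\partial_\rho+\sin\chi\,N^{-1}\partial_\varphi$. The boundary values do not depend on the point of $B$, so $e_1=f_n\,n+f_\tau\,\partial_\tau$ with
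\begin{equation}
f_\tau=\nu\sin\chi,\qquad f_n^2=t\equiv1-\nu^2\sin^2\chi\in[1-\nu^2,1].
\end{equation}
The vector dual to $\xi^\perp\cdot d\psi$ lies in the same plane, is orthogonal to $e_1$ and has length $\lambda$. Its $\tau$-component is $\pm\nu\cos\chi$. It follows that $\lambda^2t=\nu^2\cos^2\chi$, that is,
\begin{equation}
\delta=\frac{1-\nu^2}{t}.
\end{equation}

In directions tangent to $\partial M$, the tensor $\nabla d\psi$ is the Hessian of the boundary map, $-\nu^2x_s\,\partial_\rho\,d\tau^2$, plus $K_{ij}\,\partial_n\psi$. Using also (\ref{pde}),
\begin{equation}
a_{\tau\tau}=-\nu^2x_s\cos\chi+xf_n,\qquad a_{nn}=F_1+\nu^2x_s\cos\chi-Kf_n.
\end{equation}
By (\ref{gradP}), the condition $\partial_\tau P=0$ means $f_na_{n\tau}+f_\tau a_{\tau\tau}=0$. We use it to eliminate $a_{n\tau}$ from $\frac12\partial_nP=f_na_{nn}+f_\tau a_{n\tau}$, and obtain
\begin{equation}
\tfrac12\partial_nP=f_nF_1+\frac{\nu^2x_s\cos\chi}{f_n}-Kt-x(1-t).
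\end{equation}
Here $F_1=[(m+\delta)y_s+\eta\nu/\kappa]\cos\chi$. Therefore
\begin{equation}\label{dnP}
\tfrac12\partial_nP\leq|\cos\chi|\Big(\mathcal B(t)+\frac{\eta\nu}{\kappa}\Big)-\big[K-(1-t)k\big],
\end{equation}
where
\begin{equation}\label{B}
\mathcal B(t)=m\,y_s\sqrt t+\frac{(1-\nu^2)\,y_s+\nu^2x_s}{\sqrt t}.
\end{equation}

The square bracket in (\ref{dnP}) is the only term that involves the unknown geometry, and the Gauss equation controls it. Define
\begin{equation}
\mu^2=\frac{m+1}{2m},
\end{equation}
and assume that $\nu<\mu$. Then $c\equiv m(1-t)/(m+1)$ lies in $[0,1/2)$. The reversed Cauchy-Schwarz inequality and (\ref{G2}) give
\begin{equation}\label{bracket}
K-(1-t)k=(1-c)K+c\Big(x-\frac km\Big)\geq K_*\sqrt{1-2c}=K_*\sqrt{1-\frac{\nu^2}{\mu^2}\sin^2\chi}.
\end{equation}
The last expression is positive and not smaller than $K_*|\cos\chi|$. Hence $\partial_nP<0$, a contradiction, provided that
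\begin{equation}\label{cond}
\mathcal B(t)+\frac{\eta\nu}{\kappa}<K_*\qquad\mbox{for all }t\in[1-\nu^2,1].
\end{equation}
Together with (\ref{interior}), this proves that \emph{if $\nu<\mu$ and (\ref{cond}) holds, no solution of (\ref{pde}), (\ref{bc}) has $\max_M\|d\psi\|=1$.}

\subsection{Derivation of the minimum temperature}

We evaluate $\mathcal B$ first at $\nu=\mu$. It is convex in $\sqrt t$, so only the endpoints matter:
\begin{equation}\label{ends}
\mathcal B(1)=\mu^2x_s+\Big(m+\frac{m-1}{2m}\Big)y_s,\qquad
\mathcal B(1-\mu^2)=\frac{\mu^2x_s}{\sqrt{1-\mu^2}}+(m+1)\sqrt{\frac{m-1}{2m}}\;y_s.
\end{equation}
For $m\geq3$ we have $\mu^2\leq2(1-\mu^2)$, so both coefficients of $x_s$ are at most $\sqrt2\,\mu$. Squaring shows that both coefficients of $y_s$ are at most $\sqrt{m(m+1)}=\sqrt2\,\mu\,m$. By (\ref{Hmax}),
\begin{equation}
\mathcal B\leq\sqrt2\,\mu\,(x_s+my_s)\leq\frac{\sqrt2\,T}{T_Y}\,K_*.
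\end{equation}
For $m=2$ we have $\mu=\sqrt3/2$, and inserting (\ref{xy}) in (\ref{ends}) gives
\begin{equation}
\mathcal B(1)=\frac\kappa\mu\,\frac{18\zeta-15\zeta^2}{4}\leq\frac{27}{20}\,\frac\kappa\mu,\qquad
\mathcal B(1/4)=\frac{3\kappa}{2\mu}\,\zeta(2-\zeta)\leq\frac32\,\frac\kappa\mu.
\end{equation}
Thus $\mathcal B\leq\sqrt3\,\kappa=2\pi RT\,K_*$. In every dimension, then,
\begin{equation}
\mathcal B\leq\frac{T}{T_*}\,K_*\qquad\mbox{for all }\zeta\in[0,1],
\end{equation}
with $T_*$ given by (\ref{Tstar}).

Let $T<T_*$. By uniform continuity we can fix $\nu$ slightly below $\mu$, and a small $\eta>0$, such that (\ref{cond}) holds for every $s\in[0,s_*)$. A degree argument, given in Appendix \ref{app:degree}, then provides for each such $s$ a smooth solution with $\|d\psi\|<1$ on $M$. Choose $s$ so that $\rho_s$ exceeds the diameter of $M$. Since $\psi$ does not increase distances and $\rho=\rho_s$ on $\partial M$, its image does not contain the origin. The map $\kappa^{-1}\varphi\circ\psi:M\to\mathbb R/\beta\mathbb Z$ is therefore smooth and equals $\tau$ on $\partial M$. We have proved that, \emph{for any wall satisfying (\ref{wall}) and any saddle,}
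\begin{equation}\label{main1}
T<T_*\quad\Longrightarrow\quad\tau\mbox{ extends to }M,\ \mbox{ and }\ A_{\min}=0.
\end{equation}
In particular, no nonzero multiple of the thermal circle is a boundary in $M$. This excludes every Euclidean black hole, in which that circle is contractible.

By (\ref{area}), the conclusion of (\ref{main1}) implies $S\leq0$. For a round wall, (\ref{Spos}) now forces $S=0$ and identifies the saddle. This is our main result: \emph{for a round wall in any dimension $D\geq4$,}
\begin{equation}\label{main2}
T<T_*\quad\Longrightarrow\quad(M,g)\mbox{ is hot flat space.}
\end{equation}

The threshold can be made sharp for static saddles. By this we mean that $O(2)$ acts on $M$ by isometries that extend the translations and reflections of $\tau$. An example is the Euclidean section of a static vacuum region with unit lapse on the wall and horizons of a common nonzero surface gravity. The spatial geometry and the wall need not have any symmetry.

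In this case we look for an equivariant $\psi$. The reflection that fixes a boundary point also fixes $n$, so $\partial_n\psi$ is radial. The singular values of $d\psi$ on $\partial M$ are then $|\partial_n\rho|$ and $\nu<1$. At a boundary point with $\|d\psi\|=1$ we must have $\sin\chi=0$ and $t=1$, and the square bracket in (\ref{dnP}) is $K\geq K_*$. Hence any $\nu<1$ is allowed, and (\ref{cond}) is needed only at $t=1$, where
\begin{equation}
\mathcal B(1)=x_s+my_s-(1-\nu^2)(x_s-y_s).
\end{equation}
If $T<T_Y$, (\ref{xy}) and (\ref{Hmax}) show that (\ref{cond}) holds at $t=1$, for all $s$, when $\nu$ is close to $1$ and $\eta$ is small. The rest of the argument is unchanged, so (\ref{main1}) and (\ref{main2}) hold with $T_Y$ in place of $T_*$. Therefore, \emph{a static vacuum black hole inside any wall satisfying (\ref{wall}) has}
\begin{equation}\label{static}
T\geq T_Y.
\end{equation}
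The Schwarzschild black hole whose photon sphere lies on the wall attains this bound.

\section{Discussion}\label{sec:discussion}

It is useful to compare these results with the program of \cite{villalba}, in which the metric is reconstructed from the Smarr relation and a static, spherically symmetric ansatz. We use the Einstein equations throughout, but no ansatz. For a round wall, the vanishing of the Smarr combination $(D-3)E+(D-2)pA$ determines both the metric and the topology. Below $T_*$ this combination must vanish, so the two numbers $T$ and $R$ suffice. The low temperature phase found by York among spherical metrics is therefore the complete set of saddles in that range.

The meaning of the entropy also changes when there is no symmetry. With a circle action it is expressed through the fixed point sets and the obstructions to a time foliation \cite{hawkinghunter}. In the replica construction of Lewkowycz and Maldacena \cite{lm} it is the area of a minimal surface. The quantity (\ref{S}) is instead the one that enters the first law of a given family of saddles, and (\ref{area}) shows that the area law bounds it from above. We have not characterized the case of equality.

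Regarding the mathematical literature, (\ref{main2}) is an analogue for a finite wall and $\Lambda=0$ of the uniqueness theorem in \cite{cyz}. Here the threshold is explicit and lies within a factor $\sqrt2$ of the best possible one in all dimensions. Bochner formulas for circle-valued maps were used by Stern \cite{stern} to study scalar curvature. Statement (\ref{main1}) is close in spirit to the systolic inequality of Brendle and Hung \cite{brendlehung}, which bounds the length of a boundary circle in terms of the mean curvature. Their boundaries are toroidal and their hypothesis concerns the scalar curvature, while our proof relies on the Ricci curvature.

Some questions remain open. We have not excluded non-static saddles in the interval $T_*\leq T<T_Y$. The loss comes from the restriction $\nu<\mu$ in (\ref{bracket}), which is needed because $K_{\tau\tau}$ may be negative on part of the wall. For a convex wall that is not round, (\ref{ppos}), (\ref{area}) and (\ref{main1}) show that any saddle other than hot flat space would have $E<0$ below $T_*$, but we have not ruled this out. Finally, the arguments apply to smooth real saddles of vacuum gravity. They do not cover complex saddles, a cosmological constant, or the charged relation of \cite{villalba}.

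\section{Final Remarks}\label{sec:final}

The quasilocal Smarr relation holds for every vacuum saddle of the canonical ensemble, and for a round wall its entropy satisfies $0\leq S\leq A_{\min}/4$. The procedure has three steps. The Gauss equation restricts the quasilocal stress tensor on the wall. Bochner identities compare its components with the geometry of the interior. A map to the Schwarzschild radius-time plane then shows that Euclidean time extends to the interior when the wall is cold. None of these steps requires a Killing field, so they may also be useful for other boundary conditions.

\appendix
\section{Removal of the regulator}\label{app:reg}

We justify the limit $\varepsilon\to0$ in (\ref{tube}) at fixed $d$. Below, $C$ denotes constants independent of $\varepsilon$. Comparison with $\theta_0$ gives $\int_{M_d}L\leq C$. The tensor
\begin{equation}
\Theta^a{}_b=Z^a\partial_b\theta-L\,\delta^a_b
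\end{equation}
is divergence free, and its norm is at most $CL$. Contract it with a fixed smooth vector field that equals the unit normal on $\partial M$ and vanishes near the tube. The divergence theorem shows that the integral of $\Theta_{nn}$ over $\partial M$ is bounded. The same holds on the tube, exchanging the two roles.

On the tube $\Theta_{nn}=-L$. On $\partial M$ we have $|\nabla\theta|^2=1+(\partial_n\theta)^2$, so $W\geq1$ and
\begin{equation}
\Theta_{nn}=-\frac{1+\varepsilon^2}{W}+\frac\varepsilon2\big[(\partial_n\theta)^2-1\big].
\end{equation}
In both cases it follows that the boundary integral of $\varepsilon|\nabla\theta|^2$ is at most $C$. Hence $\varepsilon|\nabla\theta|\to0$ in $L^2(\partial M_d)$.

Now $|Z|=|\nabla\theta|/W+\varepsilon|\nabla\theta|$. The first term is at most $1$ everywhere, and it tends to $1$ uniformly on $\partial M$. Therefore $|Z|\to1$ in $L^2(\partial M)$, and the upper limit of $\int_{\rm tube}|Z|^2$ is at most the area of the tube.

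\section{Existence of the comparison map}\label{app:degree}

Fix $\nu$ and $\eta$ as in section \ref{sec:low}, and let $s_1\in[0,s_*)$. We join the problem (\ref{pde}), (\ref{bc}) at $s=s_1$ to a trivial one by a path with parameter $\ell\in[0,1]$. In the first part of the path $s=0$, and the boundary speed $\nu'$ grows from $0$ to $\nu$. In the second part the speed is $\nu$, and $s$ grows from $0$ to $s_1$.

Condition (\ref{cond}) holds along the second part by the choice of $\nu$ and $\eta$. In the first part $y_s=0$ and $\mathcal B=\kappa\nu'/\sqrt t$ for $\nu'>0$. The maximum of this function over $[1-\nu'^2,1]$ increases with $\nu'$, and so does its value at $t=1$. Thus (\ref{cond}) holds there as well. For $\nu'=0$ the problem is $\Delta\psi=\eta\psi$ with zero boundary values, whose only solution is $\psi=0$. Consequently, no problem on the path has a solution with $\max\|d\psi\|=1$.

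In the Cartesian coordinates of $\mathbb R^2$, equation (\ref{pde}) is a semilinear system $\Delta\psi=\Phi_\ell(\psi,d\psi)$, where $\Phi_\ell$ is smooth in its arguments and continuous in $\ell$. For $\phi\in C^1(M,\mathbb R^2)$, let $\mathcal T_\ell\phi$ be the solution of $\Delta\psi=\Phi_\ell(\phi,d\phi)$ with the prescribed boundary values. The $W^{2,q}$ estimates with $q>D$ show that $\mathcal T$ is a continuous and compact map from $[0,1]\times C^1$ to $C^1$. Its fixed points are smooth by Schauder theory.

Choose $\bar\rho>\rho_{s_1}+{\rm diam}\,M$, and consider the bounded, relatively open set
\begin{equation}
\mathcal O=\big\{(\ell,\phi)\in[0,1]\times C^1:\ \max|\phi|<\bar\rho,\ \ \max\|d\phi\|<1\big\},
\end{equation}
where $\|d\phi\|$ is measured with the metric $h$ corresponding to $\ell$. A fixed point in the closure of $\mathcal O$ has $\|d\psi\|\leq1$. Since the boundary radius increases along the path, it also has $|\psi|\leq\rho_{s_1}+{\rm diam}\,M<\bar\rho$. By the previous paragraphs $\max\|d\psi\|\neq1$, so the fixed point lies in $\mathcal O$.

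The Leray-Schauder degree \cite{leray} of ${\rm id}-\mathcal T_\ell$ on the slice of $\mathcal O$ at $\ell$ is therefore independent of $\ell$. At $\ell=0$ this operator is linear and injective, and the slice contains $0$, so the degree is $\pm1$. Hence there is a solution with $\|d\psi\|<1$ at $\ell=1$.

For a static saddle, $\mathcal T_\ell$ preserves the closed subspace of $O(2)$-equivariant maps. The same argument applies in that subspace, with (\ref{cond}) required only at $t=1$.

\begin{thebibliography}{99}
\bibitem{bekenstein} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{gibbonshawking} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2752 (1977).
\bibitem{york} J. W. York, Phys. Rev. D {\bf 33}, 2092 (1986).
\bibitem{brownyork} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
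\bibitem{andrelemos} R. Andr\'e and J. P. S. Lemos, Phys. Rev. D {\bf 103}, 064069 (2021).
\bibitem{smarr} L. Smarr, Phys. Rev. Lett. {\bf 30}, 71 (1973).
\bibitem{villalba} F. D. Villalba and P. Bargue\~no, \emph{Quasilocal Smarr relations for static black holes}, arXiv:1902.00825.
\bibitem{lee} Y. Lee, M. Richards, S. Stotyn and M. Park, \emph{Quasilocal Smarr relation for an asymptotically flat spacetime}, arXiv:1809.07259.
\bibitem{borsboom} S. G. A. Borsboom and M. R. Visser, \emph{Holographic pressure and volume for black holes}, arXiv:2602.05130.
\bibitem{anderson} M. T. Anderson, Geom. Topol. {\bf 12}, 2009 (2008).
\bibitem{chenteo} Y. Chen and E. Teo, Phys. Lett. B {\bf 703}, 359 (2011).
\bibitem{akbar} M. M. Akbar and G. W. Gibbons, \emph{Ricci-flat metrics with $U(1)$ action and the Dirichlet boundary-value problem in Riemannian quantum gravity and isoperimetric inequalities}, arXiv:hep-th/0301026.
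\bibitem{cyz} S.-Y. A. Chang, P. Yang and R. Zhang, \emph{On the Poincar\'e-Einstein manifolds with cylindrical conformal infinity}, arXiv:2509.20325.
\bibitem{reilly} R. C. Reilly, Indiana Univ. Math. J. {\bf 26}, 459 (1977).
\bibitem{miaowang} P. Miao and X. Wang, \emph{Boundary effect of Ricci curvature}, arXiv:1408.2711.
\bibitem{herglotz} G. Herglotz, Abh. Math. Sem. Univ. Hamburg {\bf 15}, 127 (1943).
\bibitem{minerbe} V. Minerbe, Commun. Math. Phys. {\bf 289}, 925 (2009).
\bibitem{lu} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations} (Academic Press, New York, 1968).
\bibitem{lieberman} G. M. Lieberman, Nonlinear Anal. {\bf 12}, 1203 (1988).
\bibitem{yau} S.-T. Yau, Amer. J. Math. {\bf 100}, 197 (1978).
\bibitem{eells} J. Eells and J. H. Sampson, Amer. J. Math. {\bf 86}, 109 (1964).
\bibitem{kroger} P. Kr\"oger, J. Differential Geom. {\bf 36}, 315 (1992).
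\bibitem{hawkinghunter} S. W. Hawking and C. J. Hunter, Phys. Rev. D {\bf 59}, 044025 (1999).
\bibitem{lm} A. Lewkowycz and J. Maldacena, JHEP {\bf 08}, 090 (2013).
\bibitem{stern} D. Stern, J. Differential Geom. {\bf 122}, 259 (2022).
\bibitem{brendlehung} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz-Myers conjecture}, arXiv:2406.04283.
\bibitem{leray} J. Leray and J. Schauder, Ann. Sci. \'Ecole Norm. Sup. {\bf 51}, 45 (1934).
\end{thebibliography}

\end{document}
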